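\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hscale=0.7,vscale=0.82]{geometry}
\usepackage{hyperref}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Hl}{H_{\op{loc}}}
\newcommand{\Om}{\overline{\Omega}{}^{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
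\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Schur Multipliers of Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the universal central extension of a connected semi-simple gauge group over a compact manifold, regarded as an abstract group. Up to periods and the fundamental group, its kernel has a presentation of Matsumoto type that depends only on the centroid of the gauge algebra. On the way we obtain the same presentation for current groups over commutative Banach algebras. All real forms are allowed, including the compact ones.
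\end{abstract}

\section{Setting of the Problem}

Let $\cK\to M$ be a locally trivial bundle of finite-dimensional semi-simple Lie groups over a compact manifold, $\fK$ its bundle of Lie algebras, and $\cG=\Gamma(\cK)_0$ the identity component of its Fr\'echet--Lie group of smooth sections. The centroid of a fibre $\fk$, the algebra of endomorphisms commuting with $\ad\fk$, is a product of copies of $\R$ and $\C$, one for each simple ideal. The centroids form a flat bundle of algebras $\cC$, and we put $A=\Gamma(\cC)$. If the fibres are absolutely simple, for instance compact and simple, then $A=C^\infty(M,\R)$.

Taking traces over the centroid gives a Killing form $\kappa$ with values in $\cC$. Together with a Lie connection $\nabla$ it defines the cocycle
\[
 \omega(X,Y)=[\kappa(X,\nabla Y)]\in\Om:=\Omega^1(M,\cC)/dA
\]
on $\Gamma(\fK)$. Janssens and Wockel \cite{JW} proved that $\omega$ is universal among continuous cocycles. Under mild finiteness hypotheses they deduced that the extension of $\cG$ constructed in \cite{NW}, with kernel $(\Om/\Pi_\omega)\times\pi_1(\cG)$, is universal among Lie group extensions. Here $\Pi_\omega$ is the period group of $\omega$.

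The group $\cG$ is perfect, so it also has a universal central extension in the original sense, in which the competing extensions carry no topology. Its kernel is the Schur multiplier $H_2(\cG^\delta,\Z)$ of the abstract group $\cG^\delta$, and our aim is to compute it.

For $A$ as above, or any commutative unital real Banach algebra, let $\Sol(A)$ be the path component of $(-\log2,-\log2)$ in $\{(a,b)\in A^2: e^a+e^b=1\}$. For $A=C^\infty(M,\R)$ this is the whole solution set. We define
\[
 \sK(A):=\Lambda^2_{\Z}A\,\big/\,\langle\, a\wedge b : (a,b)\in\Sol(A)\,\rangle .
\]
A homomorphism from $\sK(A)$ to an abelian group $Z$ is thus an alternating biadditive map $A\times A\to Z$ that vanishes on $\Sol(A)$. We call it a \emph{Steinberg form}.

The part of the Lie algebra will be played by the germ of the group at $1$. For a topological group or local group $L$, let $\Hl^*(L,Z)$ be the cohomology of the complex of germs at $(1,\dots,1)$ of \emph{arbitrary} cochains $L^q\to Z$. Our first result is local.

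\begin{theorem}\label{thm:local}
Let $L$ and $A$ be one of the following:
\begin{enumerate}
\item[(i)] the local group of $\fg\otimes A$, where $\fg$ is an absolutely simple real Lie algebra and $A$ is a commutative unital real Banach algebra;
\item[(ii)] the gauge group $\cG$, with $A=\Gamma(\cC)$.
\end{enumerate}
Then $\sK(A)$ is a $\Q$-vector space, and for every abelian group $Z$ there is an isomorphism $\Hl^2(L,Z)\cong\Hom(\sK(A),Z)$, natural in $Z$.
\end{theorem}

The smooth extension corresponds to the surjection $r\colon\sK(A)\to\Om$, $a\wedge b\mapsto[a\,db]$. The global result reads as follows.

\begin{theorem}\label{thm:global}
There is a homomorphism $\per\colon\pi_2(\cG)\to\sK(A)$, with image $\Pi$, such that
\[
 H_2(\cG^\delta,\Z)\;\cong\;(\sK(A)/\Pi)\times\pi_1(\cG).
\]
Moreover, $r$ maps $\Pi$ isomorphically onto $\Pi_\omega$. Hence $H_2(\cG^\delta,\Z)$ is the product of the smooth kernel $(\Om/\Pi_\omega)\times\pi_1(\cG)$ and the $\Q$-vector space $\ker r$.
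\end{theorem}

We note some consequences.
\begin{itemize}
\item For absolutely simple fibres, the abstract central extensions of the germ of $\cG$ depend on $M$ alone. Neither the root system, nor the real form, nor the twisting of the bundle enters.
\item The loop group of any simply connected compact simple Lie group has Schur multiplier $\sK(C^\infty(S^1,\R))/\Pi$ with $\Pi\cong\Z$.
\item If $Z$ has no non-zero divisible subgroup, then every central extension of $\cG^\delta$ by $Z$ is induced from the universal cover of $\cG$. For finite $Z$, this is Milnor's isomorphism conjecture \cite{Mi83} in degree two for gauge groups.
\item For $\fK\neq0$ the smooth extension is never universal as an abstract extension. By Proposition \ref{prop:rational}, $\ker r$ contains $\sK(\R)$, and the map $a\wedge b\mapsto d\log e^a\wedge d\log e^b$ sends $\sK(\R)$ onto an uncountable subgroup of $\Omega^2_{\R/\Q}$.
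\end{itemize}

Theorem \ref{thm:local} is a counterpart for groups of Kassel's theorem on current algebras \cite{Ka}. The results on current and gauge groups in \cite{PS,MN,NW,JW,Ey} concern smooth extensions. Abstract extensions of split groups are described by Matsumoto's theorem over fields \cite{Ma} and by its extension to rings with many units \cite{vdK}; for isotropic groups see \cite{De} and, over general rings, \cite{Vo}. These works rely on unipotent root subgroups, which do not exist when the structure group is compact. When $M$ is a point, the Schur multiplier was computed in \cite{SW,AD,Sa,DPS}, apart from some exceptional real forms. We know of no earlier computation for a compact structure group over a base of positive dimension, even for loop groups.

We replace root subgroups by Goldman's twist flows \cite{Go}, whose local transitivity has been used in the ergodic theory of character varieties \cite{PX}. In Section \ref{sect:symbols} they show that a local extension is determined by commutators along a single coroot. Section \ref{sect:current} constructs the extensions and passes between real forms by a local variant of homological stability, cf.\ \cite{Sa}. Section \ref{sect:gauge} treats twisted bundles, using locality in the manner of \cite{JW}.

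\section{Symbols of Local Extensions}\label{sect:symbols}

We call an algebra $A$ \emph{admissible} if it is a commutative unital real Banach algebra, or a closed unital real subalgebra of $C^\infty(N,\C)$ for a compact manifold $N$. Then $A\otimes\C$ is admissible too. The algebra $\Gamma(\cC)$ is admissible, because its complexification is $C^\infty(\wh M,\C)$, where $\wh M\to M$ is the finite covering formed by the homomorphisms $\cC_x\to\C$.

Convergent real power series can be evaluated continuously near $0\in A^n$, compatibly with composition. Hence a germ $(X,x)$ of a real analytic manifold has a germ $X(A)$ of $A$-valued points near $x$. This construction is functorial and preserves products. For a Lie group $G$ with Lie algebra $\fg$, it gives the local group $G(A)$ of $\fg\otimes A$.

Throughout, $Z$ is an arbitrary abelian group. A \emph{form} on $A$ is an alternating biadditive map $\beta\colon A\times A\to Z$. The forms constitute a $\Q$-vector space, with $(q\beta)(a,b)=\beta(qa,b)$.

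Let $L$ be $G(A)$ or $\cG$. A class $e\in\Hl^2(L,Z)$ is represented by a local central extension $E\to L$, and $e=0$ if and only if there is a germ of a multiplicative section. To compute in honest groups, we let $L^\flat$ be the group of sequences in $L$ converging to $1$, two sequences being identified if they eventually agree. Their lifts form a central extension $E^\flat$ of $L^\flat$. As $L$ is metrisable, an identity of germs holds if it holds for all such sequences.

For commuting elements $X,Y$ of the Lie algebra of $L$, we define the \emph{symbol}
\[
 X\star Y:=n^2\,\big[\wh{\exp(X/n)},\wh{\exp(Y/n)}\big]\in Z\qquad(n\gg0),
\]
where the hats denote lifts to $E$ and $[g,h]=ghg^{-1}h^{-1}$. The commutator with a fixed lift of a small element $h$ is a local homomorphism from the centraliser of $h$ to $Z$. It follows that $X\star Y$ is independent of $n$, and that one may take $n=1$ for $X,Y$ in a fixed convex neighbourhood of $0$. The symbol depends only on $e$, is biadditive on abelian subalgebras, and is invariant under all automorphisms $\exp(\ad W)$.

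\begin{lemma}\label{lem:perfect}
Let $\fg$ be semi-simple and let $E$ be a local extension of $G(A)$.
\begin{enumerate}
\item[(a)] A local homomorphism $G(A)\to Z$ vanishes on a neighbourhood of $1$ that depends only on its domain.
\item[(b)] The group generated by the $\exp(\ad W)$, $W\in\fg\otimes A$, acts on the germ $E$, by conjugation when $W$ is small. In particular it fixes the class of $E$.
\item[(c)] If $\fs\subseteq\fg$ is semi-simple, $X\in\fs$, and $Y\in\fg$ centralises $\fs$, then $aX\star bY=0$ for all $a,b\in A$.
\item[(d)] If $\chi a=0$ and $\chi b=b$ for some $\chi\in A$, then $aX\star bX=0$ for all $X\in\fg$.
\end{enumerate}
For gauge groups we have the following.
\begin{enumerate}
\item[(e)] The universal cover $\wt\cG$ is perfect. In any local extension, $X\star Y=0$ if $X$ and $Y$ have disjoint supports. A local homomorphism to $Z$, defined on the sections supported in a neighbourhood of a compact set $S$, vanishes near $1$ on those supported in $S$.
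\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y_i)$ be a basis of $\fg$. For every small $\varepsilon>0$, the images of the maps $\Ad(\exp\varepsilon Y_i)-1$ span $\fg$. By the implicit function theorem there are analytic germs $\xi_i\colon(G,1)\to(G,1)$ with
\begin{equation}\label{eq:comm}
 g=\prod\nolimits_i[\exp(\varepsilon Y_i),\xi_i(g)] .
\end{equation}
This identity holds in $G(A)$. Taking $\varepsilon$ small proves (a), and (a) applied to $\fs$ gives (c). For (b), conjugation lifts $\exp(\ad W)$ for small $W$, so all products of such automorphisms have lifts. The lifts are unique by (a).

For (d), let $J=\{c\in A:\chi c=c\}$. If $\log g\in\fg\otimes J$, then $\log\xi_i(g)\in\fg\otimes J$, and \eqref{eq:comm} remains true with $\chi Y_i$ in place of $Y_i$. All its entries then commute with $\exp(aX/n)$, which proves (d). The same modification of \eqref{eq:comm}, with $\chi$ a cut-off function, applies to small sections of $\cK$ supported in a compact subset of a trivialising open set. Since $\exp X=\prod_j\exp(\lambda_jX)$ for a partition of unity $(\lambda_j)$, this yields (e).
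\end{proof}

The main result of this section is that symbols detect extensions.

\begin{proposition}\label{prop:detect}
Let $\fg$ be absolutely simple, $\ft\subseteq\fg$ a Cartan subalgebra and $0\ne H\in\ft$. If $e\in\Hl^2(G(A),Z)$ satisfies $X\star bH=0$ for all $X\in\ft\otimes A$ and $b\in A$, then $e=0$.
\end{proposition}

The proof needs two finite-dimensional lemmas. Take $G=\Aut(\fg)_0$ and $T=\exp\ft$. The map $G/T\times T\to G$, $(kT,t)\mapsto ktk^{-1}$, is a local diffeomorphism at $(T,t_0)$ when $t_0$ is the exponential of a small regular element. So there are a semi-algebraic open neighbourhood $\Omega$ of $t_0$ and analytic maps $k\colon\Omega\to G$, $t\colon\Omega\to T$ with $g=k(g)t(g)k(g)^{-1}$. We may assume that the fixed space of each $\Ad(g)$, $g\in\Omega$, is a Cartan subalgebra. Put $H(g)=\Ad(k(g))H$.

We fix a dense subgroup $\Lambda\subseteq G$ with finitely many generators $\lambda_1,\dots,\lambda_m$, where $m\geq2$. The vectors $H(g)$ fill an open part of the orbit of $H$, so they span $\fg$. By density, the $H(\lambda)$ with $\lambda\in\Lambda\cap\Omega$ already span $\fg$.

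\begin{lemma}\label{lem:cocycle}
A cocycle $u\in Z^1(\Lambda,\fg)$ with $\kappa(u(\lambda),H(\lambda))=0$ for all $\lambda\in\Lambda\cap\Omega$ is a coboundary.
\end{lemma}

\begin{proof}
Consider the homomorphism $j\colon\Lambda\to\fg\rtimes\Aut(\fg)$, $\lambda\mapsto(u(\lambda),\lambda)$. As the neighbourhood $U$ of $1\in G$ shrinks, the Zariski closure of $j(\Lambda\cap U)$ stabilises at a set $B$. Choosing a symmetric $U'$ with $U'U'\subseteq U$ shows that $B$ is a group. Since $\Lambda$ is dense in a connected group, it is generated by $\Lambda\cap U$, so $B$ contains $j(\Lambda)$. The set $\Lambda\cap\Omega$ contains a translate of some $\Lambda\cap U$. Hence $j(\Lambda\cap\Omega)$ is Zariski dense in $B$.

Now $j(\Lambda\cap\Omega)$ lies in the semi-algebraic set
\[
 \{(Y,g)\in\fg\times\Omega:\ \kappa(Y,X)=0\text{ for some }X\in\Ad(G)H\text{ with }\Ad(g)X=X\}.
\]
A Cartan subalgebra meets an adjoint orbit in finitely many points, so the fibres of this set over $\Omega$ are finite unions of hyperplanes. Thus $\dim B<2\dim\fg$. The image of $B$ in $\Aut(\fg)$ contains $\Lambda$ and so has full dimension. Therefore $B\cap\fg$ is a proper $\Lambda$-invariant subspace, and hence zero. So $B$ has Lie algebra isomorphic to $\fg$ and finitely many components. By Whitehead's lemma and averaging, its affine action on $\fg$ has a fixed point, which means that $u$ is a coboundary.
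\end{proof}

Let $n\in\{2m,4m\}$, let $F$ be the free group on $a_1,b_1,\dots,a_n,b_n$, and put $w=\prod_i[a_i,b_i]$. Let $\mu\colon\Hom(F,G)=G^{2n}\to G$ be evaluation on $w$. We define $\rho\in\Hom(F,G)$ by $\rho(a_i)=\lambda_{i\bmod m}$ and $\rho(b_i)=1$. Then $\mu(\rho)=1$, and $\mu$ is a submersion at $\rho$ because the images of the $\Ad(\lambda_i)-1$ span $\fg$.

Suppose that $\varphi\in\Aut(F)$ fixes $w$ and that $\gamma=\varphi(a_i)$ satisfies $\rho(\gamma)\in\Omega$. For $x$ near $\rho$, the \emph{twist} $\tau^s(x)$ along $\gamma$ is obtained by the substitution
\[
 x(\varphi(b_i))\ \longmapsto\ x(\varphi(b_i))\exp\big(sH(x(\gamma))\big),
\]
the values on the other generators $\varphi(a_j),\varphi(b_j)$ being kept. Twists preserve $\mu$.

\begin{lemma}\label{lem:twists}
The velocities of the twists at $\rho$ span $\ker d_\rho\mu$.
\end{lemma}

\begin{proof}
Regard $F$ as the fundamental group of a compact surface $\Sigma$ with boundary $w$. Then $\ker d_\rho\mu=H^1(\Sigma,\partial\Sigma;\fg)$, which is dual to $H^1(F,\fg)$ by Poincar\'e--Lefschetz duality. The velocity of the twist along $\gamma$ is dual to the cycle $\gamma\otimes H(\rho(\gamma))$, cf.\ \cite{Go}. That is, it pairs with $u\in Z^1(F,\fg)$ to $\pm\kappa(u(\gamma),H(\rho(\gamma)))$. (For $\varphi=1$ this is the cup product formula, and every $\varphi$ preserves the fundamental class.) We assume that all these numbers vanish and show that $u$ is a coboundary.

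Let $N$ be the normal closure of the $b_j$, so that $F/N$ is the fundamental group of a handlebody. Fix $i$ and a word $v$ in the $a_j$ with $j\ne i$. Sliding the $i$-th handle along $v$ gives an automorphism $\varphi$ that fixes $w$, preserves $N$, and induces $a_i\mapsto va_i$, $a_j\mapsto a_j$ on $F/N$, cf.\ \cite{McM}.

We claim that $\varphi(b_i)=b_i$ in $N/[N,N]$. This is a free $\Z[F/N]$-module, in which the equation $\varphi(w)=w$ reads
\[
 \sum\nolimits_j(\varphi(a_j)-1)\varphi(b_j)=\sum\nolimits_j(a_j-1)b_j .
\]
The $a_j-1$ are a basis of the augmentation ideal as a right module, and $va_i-1=(a_i-1)+(v-1)a_i$. Comparing the coefficients of $a_i-1$ proves the claim. As $u|_N$ is a homomorphism, we get $u(\varphi(b_i))=u(b_i)$.

The $\rho(a_j)$ with $j\neq i$ generate $\Lambda$, so $\lambda=\rho(va_i)$ can be any element of $\Lambda\cap\Omega$. The substitution $a_i\mapsto a_ib_i$ fixes $w$, so we may twist along both $\varphi(a_i)$ and $\varphi(a_ib_i)$. Subtracting the two conditions gives $\kappa(u(b_i),H(\lambda))=0$. Hence $u(b_i)=0$ for all $i$, and $u$ descends to $F/N$.

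Next let $v'\in\ker\rho$ be a word in the $a_j$ with $j\ne i$. Comparing the conditions for $va_i$ and $v'va_i$ gives $\kappa(u(v'),H(\lambda))=0$, so $u(v')=0$. The kernel of $F/N\to\Lambda$ is normally generated by the $a_j^{-1}a_{j+m}$ and by words in $a_1,\dots,a_m$, each of which omits some generator. Thus $u$ descends to $\Lambda$, where Lemma \ref{lem:cocycle} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:detect}]
By Lemma \ref{lem:perfect}(b) we can compute in the group $E^\flat\rtimes G$. An $A$-valued point $x$ of $(G^{2n},\rho)$ assigns to each generator $c$ of $F$ an element $\xi_c\,\rho(c)$ with $\xi_c\in G(A)$. Lift the $\xi_c$ to $E$ and evaluate $w$. Since $\rho(w)=1$, the result is a lift $\wh\mu_n(x)\in E$ of $\mu(x)$. It does not depend on the chosen lifts, and it may equally be computed from the generators $\varphi(a_j),\varphi(b_j)$ for any $\varphi$ fixing $w$.

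Twists with small parameter $s\in A$ preserve $\wh\mu_n$. Indeed, a twist changes $\wh\mu_n$ by the commutator of lifts of $x(\gamma)=ktk^{-1}$ and $k\exp(sH)k^{-1}$. Here $t=\exp(X)\exp(X_0)$, with $X\in\ft\otimes A$ small and $X_0\in\ft$ constant. So this commutator is $(X+X_0)\star sH=0$.

Choose twists $\tau_1,\dots,\tau_d$ whose velocities form a basis of $\ker d_\rho\mu$, and an analytic local section $\nu$ of $\mu$ through $\rho$. Then
\[
 (s,g)\longmapsto\tau_1^{s_1}\cdots\tau_d^{s_d}(\nu(g))
\]
is an isomorphism of analytic germs $\R^d\times G\to G^{2n}$, and hence an isomorphism on $A$-valued points. Consequently $\wh\mu_n=\theta_n\circ\mu$ for a germ of a section $\theta_n\colon G(A)\to E$ with $\theta_n(1)=1$. The identity $\wh\mu_{4m}(x,y)=\wh\mu_{2m}(x)\wh\mu_{2m}(y)$ now gives $\theta_{4m}(gh)=\theta_{2m}(g)\theta_{2m}(h)$. Putting $h=1$ shows $\theta_{4m}=\theta_{2m}$, so this section is multiplicative.
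\end{proof}

We call an element $X$ of a semi-simple Lie algebra \emph{elliptic} if $\ad X$ is semi-simple with eigenvalues in $i\Q$. It then has the same property in every finite-dimensional representation, and $\kappa(X,X)$ is a negative rational number unless $X=0$.

\begin{corollary}\label{cor:coroot}
Let $\fg$ be absolutely simple, let $\fs\subseteq\fg$ be the three-dimensional simple subalgebra belonging to a real or imaginary root $\alpha$ of a Cartan subalgebra $\ft$, and let $H$ span $\fs\cap\ft$. Then a class in $\Hl^2(G(A),Z)$ is determined by the form $(a,b)\mapsto aH\star bH$. Every $\fg$ contains such an $H$ that is elliptic.
\end{corollary}

\begin{proof}
We have $\ft=\R H\oplus\ker\alpha$, and $\ker\alpha$ centralises $\fs$. The first claim thus follows from Lemma \ref{lem:perfect}(c) and Proposition \ref{prop:detect}. A maximally compact Cartan subalgebra has a positive system that is stable under the Cartan involution. The highest root is then fixed, hence imaginary, and we let $H$ be $i$ times its coroot.
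\end{proof}

\section{Universality for Current Groups}\label{sect:current}

We now construct extensions, with $A$ still an arbitrary admissible algebra. For a germ $X$, let $\cF(X)$ be the group of germs of arbitrary maps $X\to Z$. If a local group $L$ acts on $X$, let $H^*_L(X)$ be the cohomology of the complex $\cF(L^\bullet\times X)$.

\begin{lemma}\label{lem:join}
Let $L$ act on germs $X_1,\dots,X_l$ with $l\ge4$, and put $X_I=\prod_{i\in I}X_i$. Then $\Hl^2(L,Z)$ is the second total cohomology of the double complex
\[
 C^{p,q}=\bigoplus\nolimits_{|I|=p+1}\cF(L^q\times X_I),
\]
whose horizontal differential $\delta$ is the alternating sum of the pull-backs.
\end{lemma}

\begin{proof}
Replacing a variable $x_i$ by its base point defines commuting idempotents. They decompose $\cF(L^q\times X_I)$ into summands indexed by the sets $J\subseteq I$ of variables that really occur. The $J$-part of the row $C^{\bullet,q}$, augmented by $\cF(L^q)$, is the cochain complex of the subsets containing $J$. This is exact unless $J=\{1,\dots,l\}$. So the augmented rows have cohomology only for $p=l-1\ge3$.
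\end{proof}

\begin{proposition}\label{prop:stability}
Let $W=V\perp\R v$ be a non-degenerate real quadratic space with $\dim V\geq4$. Every $\op{O}(V)$-invariant class $e\in\Hl^2(\SO(V)(A),Z)$ extends to $\SO(W)(A)$.
\end{proposition}

\begin{proof}
Choose generic vectors $v_1=v,v_2,\dots,v_5$ on the quadric $\langle x,x\rangle=\langle v,v\rangle$, so that all principal minors of their Gram matrix are non-zero. We apply Lemma \ref{lem:join} to $G=\SO(W)$ and the germs $X_i$ of the quadric at $v_i$, suppressing the passage to $A$-valued points. This gives a spectral sequence with $E_1^{p,q}=\bigoplus_{|I|=p+1}H^q_G(X_I)$.

Let $W_I$ be the span of the $v_i$ with $i\in I$, let $G_I=\SO(W_I^\perp)$, and let $Y_I$ be the germ of the affine space with coordinates $\langle x_i,x_j\rangle$ for $i<j$ in $I$. The Gram map $X_I\to Y_I$ is a submersion whose fibres are local orbits. It has an analytic section consisting of tuples in $W_I$, which are fixed by $G_I$. Hence $X_I\cong G/G_I\times Y_I$. As in Shapiro's lemma, a local section of $G\to G/G_I$ identifies $H^*_G(X_I)$ with the cohomology of $\cF(G_I^\bullet\times Y_I)$.

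By Witt's theorem $v_i^\perp$ is isometric to $V$. Since $e$ is $\op{O}(V)$-invariant, it gives a well-defined class $e_i$ on $G_i$. It suffices to show that $(e_i)\in E_1^{0,2}$ is killed by $d_1$, $d_2$ and $d_3$.

Along the section over $Y_{ij}$, the vector $x_i$ is obtained from $v_i$ by an element of $\SO(W_{ij})$, which commutes with $G_{ij}$. So the image of $e_i$ in $H^2_G(X_{ij})$ is its restriction to $G_{ij}$, constant along $Y_{ij}$. The reflection in the non-isotropic vector $v_i-v_j$ carries $e_i$ to $e_j$ and centralises $G_{ij}$. Thus $d_1(e_i)=0$.

By Lemma \ref{lem:perfect}(a), $H^1_G(X_I)=0$ when $\dim W_I^\perp\geq3$. Hence $E_2^{2,1}\subseteq E_1^{2,1}$, and this group vanishes unless $\dim V=4$. In that case let $o_I\in H^1_G(X_I)$, $|I|=3$, be a component of $d_2(e_i)$. It can be computed in the double complex formed by the three germs $X_i$ with $i\in I$. The reflection in a non-isotropic vector of the plane $W_I^\perp$ acts on this smaller complex. It fixes the $e_i$ and the section over $Y_I$, and it inverts $G_I$. Therefore $o_I=-o_I$. But $o_I$ is a germ of a map $Y_I\to\Hom(A,Z)$, and $\Hom(A,Z)$ is torsion-free. So $o_I=0$.

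Finally, decompose the row $E_1^{\bullet,0}=\bigoplus_I\cF(Y_I)$ according to the set of coordinates $\langle x_i,x_j\rangle$ that really occur, as in Lemma \ref{lem:join}. Each part is the complex of the non-empty sets $I$ containing all indices involved, so it has cohomology only in degree $0$ or $4$. Hence $E_2^{3,0}=0$, and $d_3(e_i)=0$.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $V\subseteq\R^{n,n}$ have signature $(3,0)$ or $(2,1)$, with $n\geq4$. There is an integer $c>0$ such that $c\,e$ extends to $\SO(n,n)(A)$ for every $e\in\Hl^2(\SO(V)(A),Z)$.
\end{corollary}

\begin{proof}
Let $J$ generate the rotations of a positive definite plane $P\subseteq V$. First enlarge $V$ to a space of signature $(4,0)$ or $(2,2)$. Its orthogonal algebra is $\fso(V)\oplus\fso(V)$, with $\fso(V)$ embedded diagonally, so $e$ extends. Then add one dimension at a time by Proposition \ref{prop:stability}.

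Before each step we make the class invariant by summing it over the components of the orthogonal group, which is possible by Lemma \ref{lem:perfect}(b). Every component contains an element that preserves $P$, and so sends $J$ to $\pm J$. The summation therefore multiplies the form $aJ\star bJ$ by the number of components. By Corollary \ref{cor:coroot}, the final class restricts to a fixed positive multiple of $e$.
\end{proof}

The Steinberg relation enters through $\SL_2$. Let $h=\op{diag}(1,-1)$, so that $\kappa(h,h)=8$. For $e\in\Hl^2(\SL_2(A),Z)$ we define the form $\sigma_e$ by $ah\star bh=8\,\sigma_e(a,b)$. It determines $e$ by Corollary \ref{cor:coroot}.

\begin{lemma}\label{lem:sl2}
Each $\sigma_e$ is a Steinberg form in the weak sense that $8\sigma_e$ vanishes on $\Sol(A)$. Conversely, for each Steinberg form $\sigma$ there is a class $e$ with $8\sigma_e=2\sigma$.
\end{lemma}

\begin{proof}
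The first part adapts Steinberg's computation, cf.\ \cite[\S9]{Mi71}. Let $R$ be the ring of convergent sequences in $A$ modulo eventual equality, and let $\SL_2(A)_0$ be the matrix group generated by exponentials. By Lemma \ref{lem:perfect}(b), $E^\flat\rtimes\SL_2(A)_0$ is a central extension of a subgroup of $\SL_2(R)$. This subgroup contains the upper and lower elementary matrices $x_0(s),y_0(s)$ for $s\in R$, and $d=\op{diag}(2,\frac12)$.

The commutator of lifts of $x_0(s)$ and $x_0(s')$ is biadditive. Conjugation by $d$ shows that it equals $16$ times itself, so it vanishes, $R$ being divisible. The same holds for $y_0$. Hence the commutators of lifts
\[
 x(s)=[\,\wh d,\wh{x_0(s/3)}\,],\qquad y(s)=[\,\wh d^{\,-1},\wh{y_0(s/3)}\,]
\]
are additive lifts of $x_0(s)$ and $y_0(s)$. For a unit $u$ put $w(u)=x(u)y(-u^{-1})x(u)$. Its image conjugates $d$ to $d^{-1}$, so $w(u)$ conjugates $x(s)$ to $y(-u^{-2}s)$ and $y(s)$ to $x(-u^2s)$. Conjugating $w(-1)$ by itself gives $w(-1)=y(1)x(-1)y(1)$. For units $u,v$ with $u+v=1$ we obtain
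\begin{align*}
 w(u)w(-1)w(v)&=x(-u^2)\,w(u)\,x(-1)\,w(v)\,x(-v^2)\\
 &=x(uv)\,y(-u^{-1}-v^{-1})\,x(uv)=w(uv).
\end{align*}
This is symmetric in $u$ and $v$. So the lifts $w(u)w(-1)$ and $w(v)w(-1)$ of $\op{diag}(u,u^{-1})$ and $\op{diag}(v,v^{-1})$ commute.

Now let $(a_j,b_j)\to(a,b)$ be solutions of $e^a+e^b=1$, and take $u=(e^{a_j})$, $v=(e^{b_j})$. The commutator just considered is the sequence $a_jh\star b_jh-ah\star bh$. Thus $ah\star bh$ is locally constant on the solution set. It vanishes at $a=b=-\log2$, and so on all of $\Sol(A)$.

For the converse we use the Pl\"ucker cocycle familiar from the Bloch group, cf.\ \cite{DS,FG}. Let $X_i$ be the germ of $A^2$ at $(1,i)$ for $1\le i\le4$, and let $x_5=(0,1)$ be constant. For $i<j<k$ put $\ell_{ij}=\log\det(x_i,x_j)$ and
\[
 c_{ijk}=\sigma(\ell_{ij},\ell_{ik})+\sigma(\ell_{ik},\ell_{jk})+\sigma(\ell_{jk},\ell_{ij}).
\]
Expanding gives $(\delta c)_{1234}=\sigma(a,b)$ with
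\[
 a=\ell_{12}+\ell_{34}-\ell_{13}-\ell_{24},\qquad b=\ell_{14}+\ell_{23}-\ell_{13}-\ell_{24}.
\]
By the Pl\"ucker relation, $(a,b)$ is a solution close to a real constant one, so it lies in $\Sol(A)$. Hence $\delta c=0$, and the same holds for any four of the five indices. The $c_{ijk}$ with $k\leq4$ are $\SL_2(A)$-invariant, so by Lemma \ref{lem:join} they define a class $e$.

We restrict $e$ to the elements $t=\exp(ah)$. We have $c=\delta c'$ with $c'_{ij}=c_{ij5}$. Moving $x_i$ and $x_j$ by $t$ adds $a$ to $\ell_{i5}$ and $\ell_{j5}$, so it changes $c'$ by $\delta f$, where $f_i(t,x)=\sigma(a,\ell_{i5})$. The group coboundary of $f_i$ is $\sigma(a,a')$. Thus the restriction of $e$ is represented by the cocycle $\pm\sigma(a,a')$, whose commutator is $\pm2\sigma$. Replacing $e$ by $-e$ if necessary finishes the proof.
\end{proof}

\begin{proposition}\label{prop:rational}
The group $\sK(A)$ is a $\Q$-vector space, and it embeds in $\sK(A\otimes\C)$. The map $e\mapsto\sigma_e$ is an isomorphism $\Hl^2(\SL_2(A),Z)\to\Hom(\sK(A),Z)$.
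\end{proposition}

\begin{proof}
For $B=A\otimes\C$ we follow the argument of Bass and Tate \cite{BT}. Let $D\subseteq\Lambda^2B$ be the subgroup of relations. The curve $e^a+e^b=1$ in $\C^2$ is connected, so all constant solutions lie in $\Sol(B)$. For $b$ near $-\log2$ and $a=\log(1-e^b)$, both $(a,b)$ and $(a+2\pi i,b)$ therefore lie in $\Sol(B)$. Such $b$ generate $B$ additively, whence $2\pi i\Q\wedge B\subseteq D$.

Let $(a,b)\in\Sol(B)$ and $n\geq1$, and put $a_j=(a+2\pi ij)/n$. Then $1-e^a=\prod_{j=1}^n(1-e^{a_j})$. Take continuous logarithms of the factors along a path from a constant solution to $(a,b)$. This gives $b_j$ with $(a_j,b_j)\in\Sol(B)$ and $b-\sum b_j\in2\pi i\Z$. Hence
\[
 \tfrac1n\,a\wedge b\equiv\sum\nolimits_j a_j\wedge b_j\equiv0\pmod D .
\]
So $D$ is a subspace of the $\Q$-vector space $\Lambda^2B$, and $\sK(B)$ is a $\Q$-vector space.

Now take $Z=\sK(A)$ and the tautological form $\sigma$, and let $e$ be the class from Lemma \ref{lem:sl2}. By Corollary \ref{cor:extend}, $c\,e$ extends along $\fso(2,1)\subseteq\fso(3,1)$, which is the inclusion $\fsl_2(\R)\subseteq\fsl_2(\C)$. We obtain a class on $\SL_2(B)$, whose symbol $ah\star bh$ is a Steinberg form on $B$ extending $2c\,\sigma$. Thus multiplication by $2c$ on $\sK(A)$ factors through $\sK(B)$. The torsion subgroup of the divisible group $\sK(A)$ is therefore divisible and killed by $2c$, so it is zero. This proves the first assertion. It follows that the Steinberg forms are a $\Q$-subspace of the space of forms, and Lemma \ref{lem:sl2} gives the second.
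\end{proof}

Let $J\in\fsl_2(\R)$ generate the rotations. Given a Steinberg form $\sigma=\sigma_e$, we define a second form $\sigma^\sharp$ by $aJ\star bJ=\kappa(J,J)\sigma^\sharp(a,b)$. By Corollary \ref{cor:coroot}, the map $\sigma\mapsto\sigma^\sharp$ is an isomorphism from $\Hom(\sK(A),Z)$ onto a $\Q$-subspace $\cE(A)$ of the space of forms. It is natural in $Z$ and for continuous unital homomorphisms of admissible algebras. The next theorem proves case (i) of Theorem \ref{thm:local}.

\begin{theorem}\label{thm:current}
Let $\fg$ be absolutely simple. For each $e\in\Hl^2(G(A),Z)$ there is a unique form $\beta$ with
\begin{equation}\label{eq:symbol}
 aX\star bX=\kappa(X,X)\,\beta(a,b)
\end{equation}
for all $a,b\in A$ and all elliptic $X\in\fg$. If $A$ is a complex algebra, this also holds for elliptic $X\in\fg\otimes\C$. The map $e\mapsto\beta$ is an isomorphism onto $\cE(A)$.
\end{theorem}

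\begin{proof}
Suppose first that $\fg=\fso(n,n)$ with $n\geq4$ even. Split $\R^{n,n}$ into $n$ orthogonal definite planes, with rotation generators $J_1,\dots,J_n$. For $j\ne k$, the element $J_j$ lies in a three-dimensional simple subalgebra that commutes with $J_k$. So $aJ_j\star bJ_k=0$ by Lemma \ref{lem:perfect}(c). The elements $J_j+J_k$ and $J_j-J_k$ lie in the two simple ideals of an $\fso(4)$ or $\fso(2,2)$. The same lemma then gives $aJ_j\star bJ_j=aJ_k\star bJ_k$.

Every elliptic element of $\fg$, or of $\fg\otimes\C$, is conjugate under the connected adjoint group to a rational combination of the $J_j$. This proves \eqref{eq:symbol}. The form $\beta$ determines $e$ by Corollary \ref{cor:coroot}, and restriction to $\fso(2,1)$ shows that $\beta\in\cE(A)$. Corollary \ref{cor:extend} for signature $(2,1)$ shows that all of $\cE(A)$ occurs. For signature $(3,0)$, it shows that the elliptic symbols of any class on $\SO(3)(A)$ also lie in $\cE(A)$.

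For general $\fg$, choose an embedding $\iota\colon\fg\to\mathfrak{gl}_n(\R)\subseteq\fso(n,n)$. It preserves elliptic elements and multiplies the Killing form by a positive rational number. Hence each $\beta\in\cE(A)$ satisfies \eqref{eq:symbol} for some class $\iota^*f$. Let $H\in\fs$ be elliptic as in Corollary \ref{cor:coroot}. For an arbitrary class $e$, the form $aH\star bH$ lies in $\cE(A)$, because $\fs$ is $\fso(3)$ or $\fso(2,1)$. So it agrees with the corresponding form of some $\iota^*f$, and then $e=\iota^*f$. The same corollary gives injectivity.
\end{proof}

\section{Universality for Gauge Groups}\label{sect:gauge}

We return to $A=\Gamma(\cC)$. The simple ideals of the fibres of $\fK$ form a finite covering of $M$. Replacing $M$ by this covering changes neither $\Gamma(\fK)$ nor $A$, so for local questions we may assume that the fibres are simple. A \emph{chart} is then an open set $U$ with a trivialisation $\fK|_U\cong U\times(\fg\otimes k)$, where $\fg$ is absolutely simple and $k$ is $\R$ or $\C$.

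A form on $\Gamma_c(\cC|_U)$ is \emph{local} if it vanishes on pairs with disjoint supports. Local forms constitute a sheaf. Indeed, compatible local forms $\beta_i$ have the unique common extension $\sum_i\beta_i(\lambda_ia,\lambda_i'b)$, where $(\lambda_i)$ is a partition of unity and $\lambda'_i$ is a cut-off function equal to $1$ near $\supp\lambda_i$.

For a compact set $S$ in a chart $U$, let $I_S\subseteq A$ be the ideal of elements supported in $S$. Let $A_S=k\oplus I_S$ be the admissible algebra obtained by adjoining a unit over $k$. A local form $\beta$ on $A$ gives a form on $A_S$,
\begin{equation}\label{eq:unital}
 \beta_S(c+a,c'+b)=\beta(a,b)+\beta(c\chi,b)+\beta(a,c'\chi),
\end{equation}
where $\chi\in C_c^\infty(U)$ is any function equal to $1$ near $S$.

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
We construct an isomorphism $\Hl^2(\cG,Z)\to\cE(A)$ in four steps.

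\emph{Step 1: the form of a class.} Let $E$ represent $e$, and let $S$ and $\chi$ be as above. Let a small constant $\exp Y\in G(k)$ act on the part of $E$ over the sections supported in $S$, by conjugation with a lift of $\exp(\chi Y)$. By Lemma \ref{lem:perfect}(e), this is a local action that does not depend on $\chi$. The semidirect product is a local extension of $G(A_S)$, with a class $e_S$.

Theorem \ref{thm:current}, applied to the $e_S$, gives a local form $\beta$ over $U$ such that \eqref{eq:symbol} holds for all constant elliptic $X\in\fg\otimes k$. This form is independent of the chart. Indeed, an elliptic section that is constant in a second chart has the shape $\exp(\ad Y)X$ near any given point, with $X$ constant in the first chart and $Y\in\Gamma(\fK)$, and symbols are invariant under $\exp(\ad Y)$. We thus obtain a local form $\beta$ on $A$. Computing commutators in the semidirect product shows that the form of $e_S$ is $\beta_S$. In particular $\beta_S\in\cE(A_S)$.

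\emph{Step 2: $\beta$ determines $e$.} If $\beta=0$, then all $e_S$ vanish, so $E$ splits over the sections supported in each $S$. For open $U\subseteq M$, let $\cG^\flat_U\subseteq\cG^\flat$ be the normal subgroup of sequences supported in a common compact subset of $U$. We have
\[
 \cG^\flat_U\cap\cG^\flat_V=\cG^\flat_{U\cap V},\qquad \cG^\flat_U\,\cG^\flat_V=\cG^\flat_{U\cup V}.
\]
By the last part of Lemma \ref{lem:perfect}(e), we obtain splittings $\theta_U\colon\cG^\flat_U\to E^\flat$ for the charts $U$, and they agree on overlaps. They are equivariant under conjugation by $\cG^\flat$. To see this on a sequence supported in $S$, write the conjugating element as a product of an element of $\cG^\flat_U$ and an element that is trivial near $S$, and use Lemma \ref{lem:perfect}(e).

Equivariant splittings over two normal subgroups that agree on the intersection combine to an equivariant splitting over the product. Induction over a finite cover by charts $U_i$ thus gives a splitting over $\cG^\flat$. It is induced by the germ $\exp X\mapsto\prod_i\theta_{U_i}(\exp\lambda_iX)$, which is therefore multiplicative. Hence $e=0$.

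\emph{Step 3: $\beta$ lies in $\cE(A)$.} Let $\sigma^S$ be the Steinberg form on $A_S$ with $(\sigma^S)^\sharp=\beta_S$. By naturality, the $\sigma^S$ vanish on $k\times k$ and are compatible with enlarging $S$. Their restrictions to $\R\oplus I_S$ do not depend on the chart, since this is true of the $\beta_S$. Each $\sigma^S$ comes from a symbol on $\SL_2(A_S)$, so Lemma \ref{lem:perfect}(d) applies to it. Consequently the $\sigma^S$ glue to a local form $\sigma$ on $A$, and $\sigma^S=\sigma_S$ in the notation \eqref{eq:unital}.

To show that $\sigma$ is a Steinberg form, it suffices to show that it is constant near any solution $(a,b)$ of $e^a+e^b=1$. Let $p\in M$. On a small ball $D\subseteq k$ around $a(p)$, let $l$ be the branch of $\log(1-e^z)$ with $l(a(p))=b(p)$. Choose $0\le\psi\le1$, equal to $1$ on a neighbourhood $V$ of $p$, with small support $S$. Then all solutions $(a',b')$ near $(a,b)$ satisfy $a'(S)\subseteq D$ and $b'=l(a')$ on $S$. Put
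\[
 a^\circ=a(p)+\psi\cdot(a'-a(p))\in A_S .
\]
The pair $(a^\circ,l(a^\circ))$ can be contracted through solutions to a constant, so it lies in $\Sol(A_S)$. It agrees with $(a',b')$ on $V$.

If two solutions near $(a,b)$ differ only on a compact subset of $V$, then by biadditivity and locality the difference of their $\sigma$-values equals the difference of the corresponding $\sigma_S$-values, which is zero. Finitely many sets $V$ cover $M$. Applying a partition of unity to $a'-a$, we reach any sufficiently close solution by finitely many such changes. So $\sigma$ is a Steinberg form.

On $\R\oplus I_S$, the pull-back of $\sigma$ differs from $\sigma_S$ by a Steinberg form pulled back from the quotient $\R$. By naturality, $\sigma^\sharp$ and $\beta$ agree on $I_S$. Both are local, so $\beta=\sigma^\sharp\in\cE(A)$.

\emph{Step 4: every $\beta\in\cE(A)$ occurs.} Write $\fK$ as a direct summand of $\cC^n$. The adjoint representation then gives a homomorphism $\Ad\colon\cG\to\SL_n(A)$. By Theorem \ref{thm:current}, there is a class $f_n$ on $\SL_n(A)$ with
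\begin{equation}\label{eq:trace}
 aX\star bX=\op{tr}(X^2)\,\beta(a,b)
\end{equation}
for constant elliptic $X$. Step 1, applied to the bundle $\fsl_n(\R)\otimes\cC$, shows that \eqref{eq:trace} holds locally whenever $X$ is constant and elliptic in some chart. This applies to $\ad X$ if $X$ is constant and elliptic in a chart of $\fK$. Since $\op{tr}((\ad X)^2)=\kappa(X,X)$, the class $\Ad^*f_n$ has the form $\beta$.
\end{proof}

To pass to the global group we use van Est's comparison of local and global extensions \cite{vE}, in the following form.

\begin{lemma}\label{lem:vanest}
Let $G$ be a simply connected Lie group whose exponential map is a local diffeomorphism at $0$. There is an exact sequence, natural in $G$ and $Z$,
\[
 0\to H^2(G^\delta,Z)\to\Hl^2(G,Z)\to\Hom(\pi_2(G),Z).
\]
\end{lemma}

\begin{proof}
For a symmetric neighbourhood $U$ of $1$, let $X_U$ be the simplicial set of tuples $(g_0,\dots,g_q)$ with all $g_i^{-1}g_j\in U$. The group $G^\delta$ acts freely on it, and $\Hl^*(G,Z)=\varinjlim_UH^*(X_U/G^\delta,Z)$. Taking vertices maps the small singular simplices of $G$ to $X_U$. Conversely, for much smaller $U'$, the simplices of $X_{U'}$ of dimension at most $3$ can be filled equivariantly by iterated coning in exponential charts. In these dimensions both composites are homotopic to the inclusions.

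So for $q\le2$ the direct system $H^q(X_U,Z)$ is isomorphic, as an ind-object, to the singular cohomology $H^q(G,Z)$. These groups are $Z$, $0$ and $\Hom(\pi_2(G),Z)$. The claim follows from the direct limit of the Cartan--Leray spectral sequences of the actions on $X_U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Apply Lemma \ref{lem:vanest} to $\wt\cG$. Let $\per\colon\pi_2(\cG)\to\sK(A)$ be the image of the class that corresponds to the identity of $\sK(A)$. By Theorem \ref{thm:local} and naturality, $H^2(\wt\cG^\delta,Z)\cong\Hom(\sK(A)/\Pi,Z)$ for all $Z$. Since $\wt\cG$ is perfect, this means that $H_2(\wt\cG^\delta,\Z)\cong\sK(A)/\Pi$. The universal central extension of $\wt\cG^\delta$ is also that of $\cG^\delta$, so there is an exact sequence
\[
 0\to\sK(A)/\Pi\to H_2(\cG^\delta,\Z)\to\pi_1(\cG)\to0 .
\]
It splits because its left-hand term is divisible.

It remains to compare periods. The cocycle $\omega$ integrates to a smooth local cocycle, whose image in $\Hom(\pi_2(\cG),\Om)$ is, up to sign, the period homomorphism of $\omega$ \cite{Ne}. Its symbol is $X\star Y=\omega(X,Y)$, so $aX\star bX=\kappa(X,X)[a\,db]$ for $X$ constant in a chart. For the bundle $\fsl_2(\R)\otimes\cC$, this shows that $r(a,b)=[a\,db]$ is a Steinberg form with $r^\sharp=r$. For $\fK$, it then shows that the smooth class corresponds to $r$. Hence $r(\Pi)=\Pi_\omega$.

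We finally show that $r$ is injective on $\Pi$. By Step 4 and Proposition \ref{prop:rational}, it suffices to do so for the periods of the universal classes $f_n$ of \eqref{eq:trace}, over the algebra $B=A\otimes\C=C^\infty(\wh M,\C)$. These classes are compatible as $n$ grows, and so define a $\Q$-linear map
\[
 \per\colon\ \varinjlim\pi_2(\SL_n(B))\otimes\Q=K^{-3}(\wh M)\otimes\Q=\bigoplus\nolimits_{j\geq2}H^{2j-3}(\wh M,\Q)\longrightarrow\sK(B).
\]
The symmetric and exterior squares of the standard representation multiply $\op{tr}(X^2)$ by $n+2$ and $n-2$. By Theorem \ref{thm:current}, they multiply the periods by the same factors. The Adams operation $\psi^2=S^2-\Lambda^2$ therefore satisfies $\per\circ\psi^2=4\per$. Since $\psi^2$ acts on the $j$-th summand by $2^j$, the period of a class $x$ depends only on its component in $H^1(\wh M,\Q)$.

Suppose that $r(\per x)=0$, and restrict $x$ to a smooth loop in $\wh M$. For the loop group of $\SL_n(\C)$ we have $\pi_2\cong\Z$, and the period of the Kac--Moody cocycle is non-zero \cite[Ch.~4]{PS}. So $x$ vanishes on every loop. Its $H^1$-component is then zero, and $\per x=0$.

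Thus $\sK(A)/\Pi$ is an extension of $\Om/\Pi_\omega$ by $\ker r$. This kernel is a $\Q$-vector space, so the extension splits.
\end{proof}

\end{document}
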